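\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\I}{{\cal I}_n}
\newcommand{\M}{{\sf M}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}:}
\newcommand{\pf}{\smallskip\noindent\underline{Proof}: }
\newcommand{\ex}{\smallskip\noindent\underline{Example}: }
\newcommand{\done}{\hfill$\Box$}
\begin{document}

\title{\bf Generating all the irreducible polynomials of degree $n$ over
the finite field $GF(q)$ at constant cost per polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center} {\bf Abstract} \end{center}
A deterministic method is given that lists, exactly once, every monic irreducible
polynomial of degree $n$ over a fixed finite field $GF(q)$, in particular over $GF(2)$.
On a random access machine with words of $\Theta(n)$ bits it takes $O(q^n/n)$ operations,
which is optimal, and it needs only $O(2^{\varepsilon n})$ words of memory for any fixed
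$\varepsilon>0$. On a multitape Turing machine it runs in polynomial space and spends
$O(\M(n)+n\log n)$ steps per polynomial, where $\M(n)$ is the cost of one polynomial product.
After a preparation of $q^{n/2}n^{O(1)}$ steps, both bounds per polynomial hold
in the worst case. The binary cases $n=5,6$ are worked out.

\section{Introduction}

Irreducible polynomials are the primes of the ring $GF(q)[x]$, and tables of them are
a basic tool in coding theory and cryptography. There are about $q^n/n$ monic
ones of degree $n$. As for tables of prime numbers, one asks whether the list can be
computed in the time needed to write it down, and with how much memory.

Most methods start from the correspondence between irreducible polynomials and
periodic sequences \cite{golomb}. L\'opez-Ruiz \cite{lopez} combines it, for $q=2$, with
a primitive normal basis and Newton's formulas. This leads to $2^n$ equations in about
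$2^n/n$ unknown traces, with no bound on the cost of solving them. The usual algorithms
run through the sequences and compute one minimal polynomial for each \cite{cattell}.
This takes $O(n)$ parallel steps per polynomial on a systolic array \cite{rifa}, and
$n^{2+o(1)}$ sequential operations in the algorithm of Bshouty, Diab, Kawar and Shahla
\cite{bshouty}, which also writes all the roots. A minimal polynomial can be found
in $n^{1+o(1)}$ bit operations by the method of Kedlaya and Umans \cite{ku}. It can also
be found at the cost of $O(\log n)$ polynomial products once a sequence of length $q^n-1$
has been stored, as in the recent factorization of $x^m-1$ by Wu and Zhu \cite{wu}.
For sieves, the wheel bound of Pritchard \cite{pritchard} corresponds to $n/\log n$
word operations per polynomial. The primes up to $X$ have just been listed in optimal
time by Chen \cite{chen} and by Ye and Ye \cite{ye}, building on Harvey \cite{harvey}.
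Those results are stated for the integers and rest on long convolutions; the space bound in
\cite{ye} is $X^{1-o(1)}$.

Here the cost is brought down to a bounded number of products and linear substitutions per
polynomial, for every $n$ and without storing the list. This gives constant time
per polynomial when a polynomial fits in a machine word. We know of no earlier algorithm
with either property.

The elementary move, from the minimal polynomial of $a$ to that of $a^3$ or $a^2$, is
old. It is the cubing transformation of Albert \cite{albert}, extended by Daykin
\cite{daykin} and iterated in \cite{kk,graner}. Reis and Wang \cite{reis} study the cycles
of such maps, and in some cases reach a proportion $1/n$ of the irreducible polynomials from a
single one. The new points are a system of maps of degree at most $5$ that reaches
every polynomial exactly once, a way to enter each cycle without marking the
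visited ones, and a proof that the cycles are long enough to pay for entering them.

Section 2 fixes the notation and states the result. The operations on sequences are described in
section 3, and the decomposition into cycles and branches in section 4.
Section 5 assembles the algorithm and proves the bounds. Two examples follow in section 6,
and section 7 concludes. The preparatory computations are in the appendix.

\section{$GF(q^n)$ and $\I$}

\head{Notation}
The prime power $q=p^k$ is fixed, $n\ge2$ and $Q=q^n$. The set of monic irreducible
polynomials of degree $n$ over $GF(q)$ is $\I$, and $N_n=|\I|\sim Q/n$. For $a\in GF(Q)$ put
\[ \chi_a(x)=(x-a)(x-a^q)\cdots(x-a^{q^{n-1}}). \]
Then $\I$ consists of the $\chi_a$ with $a$ of degree $n$ over $GF(q)$. At most $2Q^{1/2}$
elements of $GF(Q)$ have smaller degree. If $f=\prod_i(x-a_i)$ and $P$ is a rational function
over $GF(q)$ with no pole at the $a_i$, we write
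\[ P_*f=\prod_i\bigl(x-P(a_i)\bigr),\qquad\mbox{so that}\qquad P_*\chi_a=\chi_{P(a)}. \]
Standard facts on finite fields are taken from \cite{lidl}.

\head{Two Machines}
A polynomial is stored as the sequence of its coefficients, with $\lceil\log_2q\rceil$ bits
for each. We write $f<g$ if the code of $f$ is a smaller binary number than that of $g$.
Costs are expressed in a unit $\kappa$ that depends on the machine.

(i) The {\it RAM} has words of $\Theta(n)$ bits, the size needed to count the outputs.
Additions, subtractions, comparisons, shifts, Boolean operations and memory accesses
take one step. Here $\kappa=1$.

(ii) On the multitape {\it Turing machine}, $\kappa=\M(n)+n\log n$, where $\M(n)$ is an explicit
bound for the time to multiply two polynomials of degree at most $n$ over $GF(q)$.
One can take $\M(n)=O(n\log n\,4^{\log^*n})$ \cite{hh}.

\head{Theorem}
{\it Fix $q$ and $0<\varepsilon\le1/2$. On either machine there is a deterministic algorithm
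that, given $n$, writes every element of $\I$ exactly once, with these bounds.

{\rm(a)} The total time is $O(\kappa\,q^n/n)$.

{\rm(b)} The working memory is $O(2^{\varepsilon n})$ words on the RAM and $n^{O(1)}$ cells on
the Turing machine.

{\rm(c)} After a preparation of $q^{n/2}n^{O(1)}$ steps, each new polynomial appears
within $O(\kappa)$ steps.}

\smallskip
Implied constants depend only on $q$ and $\varepsilon$, so $n$ may be assumed large in the estimates.
Writing the list already takes $\Omega(q^n/n)$ steps on the RAM, hence (a) is optimal there.

\head{Fundamental Idea}
Computing $\chi_a$ from $a$ costs $O(n\kappa)$, but computing $\chi_{P(a)}$ from $\chi_a$
costs only $O(\kappa)$ if $P$ is fixed. When $P_*$ permutes a part of $\I$, the expensive computation
is needed once per cycle, and nearly all polynomials will be seen to lie on cycles of length
$\Omega(n)$. The difficulty is that, for highly divisible $n$, all small primes other than $p$
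divide $Q-1$, so that no useful power map is a permutation. In that case a Dickson polynomial is used
to run through about half of $\I$, and a quadratic map supplies the rest.

\section{Field Operations on Sequences}

\head{Choice of a Basis}
Field elements are handled in $E=GF(Q^2)$, through their coordinates in a power basis
$1,\omega,\ldots,\omega^{2n-1}$ over $GF(q)$. We fix $\gamma\in E$ of order $Q-1$ and
$\zeta\in E$ of order $Q+1$. For even $q$ we also fix $\sigma$ such that the
$\sigma^{2^i}$, $0\le i<kn$, form a normal basis of $GF(Q)$ over $GF(2)$. These
data are computed in the appendix.

\head{Internal operations}
The following cost $O(\kappa)$: sums, scalar multiples, inner products, shifts, reversals
and comparisons of sequences of length $O(n)$; the substitution $x\mapsto-x$; products of polynomials of degree $O(n)$;
and products in $E$. For the Turing machine this is standard, the reduction in $E$ being
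done with a stored reciprocal of the modulus \cite[ch.~9]{gg}.

On the RAM, shifts and comparisons are machine instructions. The other operations are done by the
familiar ``Four Russians'' tabulation. Cut each sequence into $O(1)$ blocks of at most
$\varepsilon n/2$ bits. Two sequences are added block by block with a table. Any $GF(q)$-linear or bilinear map
between sequences of length $O(n)$ is the sum of its values on the $O(1)$ blocks or pairs of blocks,
and these values are also read from tables. Only a bounded number of such maps
are used in this paper, all computable in polynomial time. The tables therefore occupy
$O(2^{\varepsilon n})$ words and are filled in $2^{\varepsilon n}n^{O(1)}$ steps.

\head{Lemma 1 (moving the roots)}
{\it Let $P\in GF(q)[x]$ be a fixed monic polynomial of degree $r\ge1$. For monic $f$ of
degree $n$, $P_*f$ can be computed from $f$ in $O(\kappa)$ steps. The same holds for $P=1/x$
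if $f(0)\ne0$.}

\pf
For $P=1/x$, reverse $f$ and divide by $f(0)$. Otherwise expand $f$ in base $P$:
\begin{equation}\label{expand}
f(x)=F_0(P(x))+xF_1(P(x))+\cdots+x^{r-1}F_{r-1}(P(x)).
\end{equation}
The ring $GF(q)[y][x]/(P(x)-y)$ is free over $GF(q)[y]$ with basis $1,x,\ldots,x^{r-1}$.
After extending the constants, the norm of $x-a$ in this ring is $(-1)^{r+1}(y-P(a))$.
Hence the norm of $f$ is $(-1)^{n(r+1)}(P_*f)(y)$. This norm is also the determinant of
multiplication by $\sum_jx^jF_j(y)$, which is a fixed polynomial in $y,F_0,\ldots,F_{r-1}$.
So it is obtained from (\ref{expand}) by $O(1)$ sums and products.

It remains to compute (\ref{expand}). On the RAM this is a linear map. On the Turing
machine we use $P(x)^{q^i}=P(x^{q^i})$, as in the Taylor expansion of Gao and Mateer \cite{gao}.
Regard a polynomial of degree less than $rq^{i+1}$ as a polynomial of degree less than $rq$ in
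$X=x^{q^i}$, whose coefficients are blocks of $q^i$ symbols. Expanding it in base $P(X)$
is a fixed linear transformation of these $rq$ blocks, and takes linear time. The result is
$q$ digits in base $P^{q^i}$, each of degree less than $rq^i$ in $x$, and these are treated in the same way.
There are $O(\log n)$ levels, each of cost $O(n)$. \done

\ex Over $GF(2)$ the determinants are
\begin{align}
P=x^2+x:\quad & F_0^2+F_0F_1+yF_1^2, \label{as}\\
P=x^3:\quad & F_0^3+yF_1^3+y^2F_2^3+yF_0F_1F_2, \label{cube}\\
P=x^3+x:\quad & F_0^3+F_0(F_1+F_2)^2+yF_1(F_1^2+F_0F_2+F_2^2)+y^2F_2^3. \label{dick}
\end{align}

\head{Lemma 2 (a polynomial from its root)}
{\it Given $a\in E$ of degree $n$ over $GF(q)$, $\chi_a$ can be computed in $O(n\kappa)$ steps.}

\pf
This is the classical method of projected powers \cite{shoup99}. Let $c_i$ be the coordinate of
$a^i$ on the basis element $1$. The minimal polynomial of the sequence $(c_i)$ divides the
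irreducible $\chi_a$. It is not $1$, since $c_0=1$, so it is $\chi_a$. The terms
$c_0,\ldots,c_{2n-1}$ cost at most $2n$ products in $E$. The Berlekamp--Massey algorithm
\cite[ch.~8]{lidl} recovers $\chi_a$ from them in $2n$ rounds, each made of $O(1)$ inner products,
shifts, scalar multiples and sums. \done

\section{Construction of the Irreducible Polynomials}

\head{Depth of a polynomial}
We use a group $G$, an endomorphism $R$ of $G$ whose nonempty fibres are the pairs $\{a,a'\}$,
and a fractional linear map $\phi$:
\[
\begin{array}{lllll}
q\mbox{ odd}: & G=GF(Q)^*, & R(x)=x^2, & a'=-a, & \phi(x)=\frac14+\frac1{x-2};\\[4pt]
q\mbox{ even}: & G=(GF(Q),+), & R(x)=x^2+x, & a'=a+1, & \phi(x)=\frac1x.
\end{array}
\]
For odd $q$, write $a=\gamma^w$. Then $R$ multiplies the coordinate $w\in\mathbb Z/(Q-1)$
by $2$. Let $v$ be the exponent of $2$ in $Q-1$.
For even $q$, let the variable $t$ act on $GF(Q)$ by $t\cdot a=a^2$, and write $a=w(t)\cdot\sigma$. The coordinate
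$w\in GF(2)[t]/(t^{kn}-1)$ is a periodic binary sequence, and $R$ multiplies it by $t+1$.
Let $v$ be the exponent of $t+1$ in $t^{kn}-1$. In both cases $v\ge1$.

The {\it depth} of $a$ is the largest $j\le v$ such that $2^j$, respectively $(t+1)^j$, divides $w$. Thus
\begin{equation}\label{depth}
{\rm depth}(R(a))=\min\{{\rm depth}(a)+1,\,v\}.
\end{equation}
The elements of depth $0$ are those outside $R(G)$: the non-squares for odd $q$, and the elements of
absolute trace $1$ for even $q$. This is the known picture of cycles with binary trees attached
\cite{vasiga,martin}. Conjugates have the same depth, so each $f\in\I$ has a depth.

The {\it twin} of $f=\chi_a$ is $\tilde f=\chi_{a'}$, that is, $(-1)^nf(-x)$ or $f(x+1)$.
The {\it branch} of a polynomial $f_0\in\I$ of depth $0$ is the finite sequence $f_0,f_1,\ldots$ given by
\begin{equation}\label{branch}
f_{j+1}=R_*f_j\qquad\mbox{as long as}\quad j+1<v\quad\mbox{and}\quad f_j<\tilde f_j .
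\end{equation}

\head{Lemma 3 (branches)}
{\it The branches together contain each element of $\I$ of depth less than $v$ exactly once,
and nothing else.}

\pf
Let $a$ have degree $n$ and let $0<i<n$. Then $R(a)^{q^i}=R(a)$ means $a^{q^i}\in\{a,a'\}$,
that is, $a^{q^i}=a'$. Since $a'\ne a$, it follows that for $f\in\I$
\begin{equation}\label{twin}
R_*f\in\I\quad\Longleftrightarrow\quad f\ne\tilde f .
\end{equation}
By (\ref{depth}) and (\ref{twin}), the term $f_j$ of a branch lies in $\I$ and has depth $j<v$.

Conversely, let $g=\chi_b\in\I$ have depth $j$ with $1\le j<v$. Then $b$ has two preimages $a,a'\in G$.
They have depth $j-1$ by (\ref{depth}), and degree $n$ because $b$ has degree $n$. Any $f\in\I$ with
$R_*f=g$ has a root that is sent to $b$, so it is $\chi_a$ or $\chi_{a'}$. These are twins of each other and are
distinct by (\ref{twin}). Exactly one of them is therefore smaller than its twin. By induction
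on $j$ that one occurs exactly once in the branches, and so does $g$. \done

\head{Three families}
Put $\ell=3$ if $p\ne3$ and $\ell=5$ if $p=3$. Let $D_3=x^3-3x$ and $D_5=x^5-5x^3+5x$ be the Dickson
polynomials, which satisfy $D_\ell(z+z^{-1})=z^\ell+z^{-\ell}$. Each row of table~\ref{fam} gives a
ring $\Lambda$, elements $m,\theta,\lambda\in\Lambda$, an integer $\nu$, a map
$\psi:\Lambda/m\to GF(Q)$ and a polynomial $P$. A {\it $\theta$-orbit} is an orbit of
multiplication by the unit $\theta$ in $\Lambda/m$.

\begin{table}[htb]
\begin{center}\small
\begin{tabular}{|l|c|c|c|c|c|c|c|}\hline
family & $\Lambda$ & $m$ & $\theta$ & $\lambda$ & $\nu$ & $\psi(w)$ & $P$\\ \hline\hline
$\cal A$ & $\mathbb Z$ & $Q-1$ & $q$ & $\ell$ & $n$ & $\gamma^w$ & $x^\ell$\\
$\cal B$ & $\mathbb Z$ & $Q+1$ & $q$ & $\ell$ & $2n$ & $\zeta^w+\zeta^{-w}$ & $D_\ell$\\
$\cal C$, $q$ odd & $\mathbb Z$ & $(Q-1)/2^v$ & $q$ & $2$ & $n$ & $\gamma^{2^vw}$ & $R$\\
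$\cal C$, $q$ even & $GF(2)[t]$ & $\frac{t^{kn}-1}{(t+1)^v}$ & $t^k$ & $t+1$ & $n$ & $(t+1)^vw\cdot\sigma$ & $R$\\[3pt] \hline
\end{tabular}
\caption{The data defining the three families.}\label{fam}
\end{center}
\end{table}

\head{Lemma 4 (families)}
{\it In every row,
\begin{equation}\label{equiv}
\psi(\theta w)=\psi(w)^q,\qquad\psi(\lambda w)=P(\psi(w)),
\end{equation}
and $w\mapsto\chi_{\psi(w)}$ maps the $\theta$-orbits of length $\nu$ injectively into $\I$.
Call the images $\cal A$, $\cal B$, $\cal C$. Then ${\cal A}=\I$, $\cal C$ is the set of polynomials
of depth $v$, and $\phi_*$ is a bijection from $\cal B$ onto the set of polynomials of depth $0$.}

\pf
The identities (\ref{equiv}) follow from the definitions. For $\cal A$ the map $\psi$ is a bijection onto
$GF(Q)^*$, and for $\cal C$ it is a bijection onto the elements of depth $v$. By (\ref{equiv}) it carries
$\theta$-orbits to sets of conjugates, which settles these rows.

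For $\cal B$, let $T$ be the set of $b\in GF(Q)$ such that $x^2-bx+1$ is irreducible over $GF(Q)$.
If $b\in T$, the roots are $z$ and $z^Q=z^{-1}$, so $z\in\langle\zeta\rangle\setminus\{\pm1\}$.
Conversely, any such $z$ lies outside $GF(Q)$, and $b=z+z^{-1}=z+z^Q$ lies in $T$. As $z$ and $z^{-1}$ are conjugate,
the sets of conjugates in $T$ correspond one-to-one to those in $\langle\zeta\rangle\setminus\{\pm1\}$.
The degree of $z$ over $GF(q)$ is twice that of $b$, since $x^2-bx+1$ is irreducible over $GF(q)(b)$.
So the $\theta$-orbits of length $2n$ correspond one-to-one to the elements of $\I$ with roots in $T$.

It remains to see that $\phi$ maps $T$ onto the elements of depth $0$; this suffices, because $\phi$ permutes
$GF(Q)\cup\{\infty\}$ and commutes with conjugation. For odd $q$, $b\in T$ if and only if $b^2-4$ is a non-square,
that is, if and only if $\phi(b)=(b+2)/(4(b-2))$ is a non-square. The exceptional points $\infty,2,-2$
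go to $1/4,\infty,0$, none of which has depth $0$. For even $q$, the substitution $x=by$ shows that
$b\in T$ if and only if $b\ne0$ and $b^{-2}$ has absolute trace $1$. This trace equals that of $\phi(b)=b^{-1}$. \done

\head{Cycles}
From now on only rows with $\lambda$ prime to $m$ are used. This always holds for $\cal C$.
It holds for at least one of $\cal A$ and $\cal B$, because the odd prime $\ell$ cannot divide both $Q-1$ and $Q+1$.

For a positive, respectively monic, divisor $d$ of $m$, let $|d|$ be the size of $\Lambda/d$ and
$U_d$ its group of units. The elements of $\Lambda/m$ with annihilator $(d)$ are the $(m/d)w$ with $w\in U_d$.
Their $\theta$-orbits correspond to the cosets of $\langle\theta\rangle$ in $U_d$. Call $d$ {\it admissible} if $\theta$ has
order $\nu$ in $U_d$. Let $u(d)$ be the order of $\lambda$ in $U_d/\langle\theta\rangle$, and let
$W_d$ be a set of coset representatives of $\langle\theta,\lambda\rangle$ in $U_d$.
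The elements $\lambda^jw$ with $w\in W_d$ and $0\le j<u(d)$ represent each coset of $\langle\theta\rangle$ once.
By Lemma 4, the family therefore consists of the polynomials
\begin{equation}\label{list}
(P_*)^j\,\chi_{\psi((m/d)w)},\qquad d\mbox{ admissible},\quad w\in W_d,\quad 0\le j<u(d),
\end{equation}
without repetition. For fixed $d$ and $w$ they form a {\it cycle}, whose term $j=0$ is its {\it seed}.
Call $d$ {\it large} if $|d|\ge Q^{3/4}$.

\head{Lemma 5 (length of the cycles)}
{\it If $d$ is large, then $u(d)=\Omega(n)$. The number $\tau(m)$ of divisors of $m$ is $O(Q^{1/8})$, and the
divisors that are not large contribute $O(Q^{7/8})$ polynomials to {\rm(\ref{list})}.}

\pf
Put $u=u(d)\ge1$. Since $\theta^n\equiv\pm1\pmod d$, we have $\lambda^u\equiv\pm\theta^s\pmod d$ for some $s$
with $|s|\le n/2$. Thus $d$ divides one of the elements
\[ \lambda^u\pm\theta^{|s|},\qquad\lambda^u\theta^{|s|}\pm1 . \]
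None of them is zero, because $\lambda$ is a prime of $\Lambda$ that does not divide $\theta$.
For $\Lambda=\mathbb Z$ this gives $Q^{3/4}\le d\le2\cdot5^uQ^{1/2}$. For $\Lambda=GF(2)[t]$ it gives
$3kn/4\le\deg d\le u+kn/2$. In both cases $u=\Omega(n)$.

The divisor bound has the usual proof in both rings. If $m=\prod\pi^{a}$, then
$\tau(m)/|m|^{1/8}=\prod(a+1)|\pi|^{-a/8}$. A factor is at most $1$ when $|\pi|\ge2^8$, and the factors of the
finitely many smaller primes are bounded. Finally, a divisor that is not large contributes fewer than
$Q^{3/4}$ polynomials. \done

\head{Lemma 6 (finding the seeds)}
{\it After a preparation of $Q^{1/2}n^{O(1)}$ steps, the following can be done for any $d\mid m$.
In $n^{O(1)}$ steps one decides whether $d$ is admissible and finds $u(d)$ and a description of a set $W_d$.
If $d$ is admissible, its seeds are then produced one after another in $O(n\kappa)$ steps each.
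Apart from the RAM tables, the memory used is $n^{O(1)}$.}

\smallskip
The proof is given in the appendix.

\section{General Methodology}

The algorithm has three steps.

{\bf (1)} Carry out the preparation of Lemma 6.

{\bf (2)} If $\ell\nmid Q-1$, write the family $\cal A$ and stop. A family is always traversed according to
(\ref{list}): run through the divisors $d$ of $m$, obtain each seed from Lemma 6, and
obtain the rest of its cycle from Lemma 1.

{\bf (3)} If $\ell\mid Q-1$, traverse $\cal B$ without writing it, and for each $f\in\cal B$ write the branch
(\ref{branch}) of $f_0=\phi_*f$. Then write the family $\cal C$.

\smallskip
We now prove the Theorem.

\head{Correctness}
Step (2) writes ${\cal A}=\I$ without repetition. In step (3), $f_0$ runs once through the polynomials
of depth $0$ by Lemma 4. The branches then give once each polynomial of depth less than $v$ by Lemma 3,
and $\cal C$ gives once each polynomial of depth $v$.

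\head{Total time and memory}
The map $\phi$ is composed of translations and one inversion. By Lemma 1 and the internal operations, a move along a cycle,
an application of $\phi_*$, and a test and move along a branch each cost $O(\kappa)$. There are $O(N_n)$ of these.
By Lemma 5, the number of cycles is $O(N_n/n)$ for the large divisors and $O(Q^{7/8})$ for the others.
The total time is therefore
\[
Q^{1/2}n^{O(1)}+Q^{1/8}n^{O(1)}+O(\kappa N_n)+O\bigl(n\kappa\,(N_n/n+Q^{7/8})\bigr)=O(\kappa N_n).
\]
The four terms are the preparation, the treatment of the divisors, the moves and the seeds.
Only the prepared data, the data of the current divisor and $O(1)$ polynomials and counters are kept.
This proves (a) and (b).

\head{Delay}
Call a polynomial {\it leading} if it comes from a large divisor in step (2), or if it is the term $f_0$
of a branch coming from a large divisor in step (3). At least $(Q-1)/2$ elements have depth $0$.
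By Lemma 5, the number of leading polynomials is thus at least $Q/(2n)-O(Q^{7/8})\ge N_n/3$ for large $n$.

Add to the preparation the search for the first large admissible divisor (in $\cal A$ or $\cal B$,
as the case may be) and for its first seed. Then work in rounds. In each round one leading polynomial is written
and one move is made along the current cycle. Besides, $C\kappa$ steps are given to each of three
background processes, where $C$ is a large constant. Each process has its own working area or tapes.

(i) The first computes the next seed of the current divisor, or finds that there is none. It needs $O(n\kappa)$ steps, and the
current cycle lasts $\Omega(n)$ rounds. So it finishes before the cycle does.

(ii) The second finds the next large admissible divisor, with its data and first seed. It needs
$Q^{1/8}n^{O(1)}$ steps. The current divisor lasts $|U_d|/\nu$ rounds, and
\[ |U_d|=|d|\prod_{\pi\mid d}\bigl(1-|\pi|^{-1}\bigr)\ge|d|/\tau(d)=\Omega(Q^{5/8}). \]
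So it also finishes in time.

(iii) The third executes steps (2) and (3) in full, but writes only the polynomials that are not leading.
It recognizes them from the family, the divisor and the position in the branch, and it is not interrupted while writing one.
It needs $O(\kappa N_n)$ steps and there are at least $N_n/3$ rounds, so it ends before the last round.

Handing over a seed and a cycle length means copying $O(n)$ bits. The data of a new divisor are handed over by
exchanging the roles of two areas or tapes. Every round thus takes $O(\kappa)$ steps and writes a new polynomial,
and the bounds (a) and (b) are preserved. This proves (c). \done

\head{Note}
Three consequences are immediate. Summing (a) over the degrees, the irreducible polynomials
of all degrees dividing $n$, which are the ones sought in \cite{lopez}, take $O(q^n/n)$ steps on the RAM.
If $O(N_n)$ words are available, a radix sort with digits of $\lfloor n/2\rfloor$ bits puts the table in
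lexicographic order within the same time. Finally, when $\ell\nmid Q-1$ (for $q=2$, when $n$ is odd), the divisor $d=Q-1$ of $\cal A$ gives
exactly the primitive polynomials, and process (i) alone suffices to list them with delay $O(\kappa)$.

\section{Examples}

Both cases below have $q=2$ and $\ell=3$, and can be checked by hand. A polynomial is written as its
sequence of coefficients, so that $100101$ is $x^5+x^2+1$.

\head{n=5}
Since $3\nmid31$, step (2) applies. The only admissible divisor is $d=31$. As $3$ is a primitive root
modulo $31$, there is one cycle, of length $u=30/5=6$. Choose $\gamma$ so that the seed is
$x^5+x^4+x^2+x+1$. Then $F_0=1$ and $F_1=F_2=1+y$, and (\ref{cube}) gives
\[ 1+(y+y^2)(1+y)^3+y(1+y)^2=y^5+y^3+1 . \]
The whole cycle is
\[ 110111\to101001\to101111\to111011\to100101\to111101 . \]
These are the six quintics obtained in \cite{lopez} from a system of equations for the traces.

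\head{n=6}
Since $3\mid63$, step (3) applies. From $t^6-1=(t+1)^2(t^2+t+1)^2$ we get $v=2$.
In $\cal B$ the modulus is $65$, and the admissible divisors are $65$ and $13$, with $u(65)=4$ and $u(13)=1$.
Each has one cycle. Choose $\zeta$ so that the seed for $d=65$ is $x^6+x+1$. With $y=x^3+x$ this is
$(1+y^2)+x+x^2$, and (\ref{dick}) gives $y^6+y^4+y^3+y+1$. Continuing, and using (\ref{as}) for the branches:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$d$ & $f\in\cal B$ & $f_0=\phi_*f$ & $\tilde f_0$ & $f_1$\\ \hline\hline
$65$ & $1000011$ & $1100001$ & $1100111$ & $1000011$\\
     & $1011011$ & $1101101$ & $1101101$ & --\\
     & $1100111$ & $1110011$ & $1110101$ & $1011011$\\
     & $1010111$ & $1110101$ & $1110011$ & --\\ \hline
$13$ & $1110011$ & $1100111$ & $1100001$ & --\\ \hline
\end{tabular}
\end{center}
In $\cal C$ the only admissible divisor is $(t^2+t+1)^2$. It has one cycle,
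\[ 1001001\to1010111 . \]
This cycle and the columns $f_0$ and $f_1$ contain the $2+5+2=9$ irreducible sextics, each once.

\section{Conclusion}

The irreducible polynomials of degree $n$ over a fixed finite field can be listed on a RAM in time proportional to
their number, with a memory that is an arbitrarily small power of that number.
In polynomial space they can be listed with $O(\M(n)+n\log n)$ bit operations each. The reasons are that
(i) a fixed map of the roots acts on the coefficients through a bounded number of products and linear substitutions;
(ii) maps of degree at most $5$ split $\I$ into cycles and branches;
(iii) the cycles are cosets in groups of units, so they can be entered without a record of the past;
(iv) almost all polynomials on the cycles lie on ones of length $\Omega(n)$.

The method has limits. Its constants depend on $q$ and $\varepsilon$, and it has not been implemented.
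The preparation, though negligible beside the whole list, is exponential in $n$, so the method of \cite{bshouty}
is preferable when only a few polynomials are wanted. We leave open whether the preparation can be made polynomial
on the Turing machine, and whether $O(n)$ steps per polynomial are possible there.

\bigskip
\begin{center} {\bf Appendix: Calculation of $W_d$ and $u(d)$} \end{center}

This appendix proves Lemma 6. It uses the following published results, in which the characteristic is
fixed and all algorithms are deterministic.
\begin{itemize}
\item An irreducible polynomial of given degree can be constructed in time polynomial in the degree \cite{shoup90}.
Polynomials can be factored in polynomial time (Berlekamp; see \cite[ch.~4]{lidl}).
\item Normal bases, and isomorphisms between two explicitly given fields of the same size, can be found in
polynomial time \cite{lenstra}.
\item A subset of $GF(p^j)$ that contains a generator of $GF(p^j)^*$ can be listed in time $j^{O(1)}$ \cite{shoup92}.
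\item The least primitive root modulo a prime number $\pi$ is $O(\pi^{1/4+\delta})$ for every fixed $\delta>0$
\cite{burgess}.
\end{itemize}

(1) {\it Preparation.} Construct $E$, the reciprocal of its modulus, $\sigma$ for even $q$, and the RAM tables.
Factor $Q-1$ and $Q+1$ by trial division. Orders in $E^*$ can now be tested in polynomial time, so a generator $\xi$ is
found in Shoup's set. Put $\gamma=\xi^{Q+1}$ and $\zeta=\xi^{Q-1}$. For each modulus $m$ in use,
factor $m$ in $\Lambda$. For each of its $O(n)$ primes $\pi$, factor the integer $|\pi|-1\le Q$ by trial division.
Then find a generator $\rho_\pi$ of $(\Lambda/\pi)^*$, by trying $1,2,3,\ldots$ if $\Lambda=\mathbb Z$
and by trying Shoup's set otherwise. All this takes $Q^{1/2}n^{O(1)}$ steps and, apart from the tables, polynomial memory.
The factorization of $|U_d|$ is now available in polynomial time for every $d\mid m$.

(2) {\it A chain of subgroups.} Write $1=d_0,d_1,\ldots,d_r=d$, where each $d_i/d_{i-1}=\pi_i$ is prime, and put
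\[ V_i=\{w\in U_d:\ w\equiv1\bmod d_i\}. \]
If $\pi_i\nmid d_{i-1}$, reduction modulo $\pi_i$ identifies $V_{i-1}/V_i$ with $(\Lambda/\pi_i)^*$, which is generated
by $\rho_{\pi_i}$. If $\pi_i\mid d_{i-1}$, the map $1+d_{i-1}c\mapsto c\bmod\pi_i$ identifies $V_{i-1}/V_i$ with
the additive group of $\Lambda/\pi_i$. For $\Lambda=\mathbb Z$ this group is generated by $c=1$. For $\Lambda=GF(2)[t]$,
insert the intermediate subgroups defined by $\deg(c\bmod\pi_i)<j$. Their successive quotients have order $2$
and are generated by $c=t^{j-1}$, $1\le j\le\deg\pi_i$. Lift each generator to $U_d$ by the Chinese remainder theorem,
making it $1$ modulo the part of $d$ prime to $\pi_i$. The outcome is a chain
\[ U_d=K_0\supseteq K_1\supseteq\cdots\supseteq K_s=\{1\},\qquad s=O(n), \]
in which $K_{i-1}/K_i$ is cyclic, of known order and with a known generator $g_i$. Membership in each $K_i$
can be tested in polynomial time.

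(3) {\it Orders.} Let $H=\langle\theta,\lambda\rangle$. The integer $h_i=|HK_i/K_i|$ is the order of $\theta$ modulo $K_i$
times the order of $\lambda$ modulo $\langle\theta\rangle K_i$. Since $\theta^{2n}=1$, the first factor is found
by direct search, and membership in $\langle\theta\rangle K_i$ amounts to $2n$ tests of membership in $K_i$.
For the second factor, start from the exponent $e=|U_d|$, and divide $e$ by one of its prime factors as long as
this can be done keeping $\lambda^e\in\langle\theta\rangle K_i$. These computations take polynomial time.
For $i=s$ they decide admissibility and give $u(d)$.

(4) {\it Representatives.} The group $HK_{i-1}/HK_i$ is generated by $g_i$. As $|HK_i|=h_i|K_i|$, its order is
\[ e_i=[K_{i-1}:K_i]\;h_{i-1}/h_i . \]
Since $HK_0=U_d$ and $HK_s=H$, the products
\[ g_1^{c_1}g_2^{c_2}\cdots g_s^{c_s},\qquad0\le c_i<e_i, \]
represent every coset of $H$ once. They are taken as $W_d$. No discrete logarithm is needed.

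(5) {\it Seeds.} Run through $(c_1,\ldots,c_s)$ in lexicographic order, keeping the partial products
$w_i=g_1^{c_1}\cdots g_i^{c_i}$. To advance, find the last $i$ with $c_i<e_i-1$, increase $c_i$, replace $w_i$ by $w_ig_i$,
and put $c_j=0$ and $w_j=w_i$ for all $j>i$. This needs $O(1)$ scans of $O(n)$ entries of $O(n)$ bits, and one product
in $\Lambda/d$. That product and $(m/d)w_s$ are computed by shifts, additions and subtractions. The cost so far is $O(n)$ steps on the RAM and
$O(n^2)$ on the Turing machine, hence $O(n\kappa)$ on both. The value $\psi((m/d)w_s)$ takes $O(n)$ sums and
products in $E$, by repeated squaring when $\Lambda=\mathbb Z$ and by Horner's rule with $t\cdot a=a^2$ otherwise.
Lemma 2 then gives the seed in $O(n\kappa)$ steps. \done

\end{document}
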